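\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title[A short proof of a metastability theorem]{A short proof of the Mascia--Strani\\
metastability theorem for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mascia and Strani described the slow motion near a family of approximate steady states of a
parabolic equation through a {\sf quasi-linearized system}, which couples a position with a
perturbation. If the residual of the family has size $\omega$ and is dominated by the first
eigenvalue of the linearized operator, they showed that a small perturbation equals an explicit
decaying term, up to an error $O(\omega)$, for times of order $\omega^{-1}|\ln\omega|$.

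We give a short proof of this theorem. It needs no comparison between the residual and the first
eigenvalue, and it reaches times of order $\omega^{-2}$ for all bounded data. If the comparison
does hold, or if the position ranges in a bounded interval, the estimate persists as long as the
solution exists.
\end{abstract}

\maketitle

\section{Introduction}\label{Sect:Intro}

A solution of an evolution equation is called metastable when it looks stationary for a very long
time while it is, in fact, drifting. The classical examples are the transition layers of the
Allen--Cahn equation \cite{CP,FH} and of the Cahn--Hilliard equation \cite{ABF}, and the shock
layers of the viscous conservation law
\begin{equation}\label{burgers}
	\partial_t u+\partial_x f(u)=\varepsilon\,\partial_x^2u
\end{equation}
in a bounded interval. For the Burgers flux, G.~Kreiss and H.-O.~Kreiss \cite{KK} traced the
phenomenon to an exponentially small first eigenvalue of the linearization at the steady state.
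The speed of the layer was then computed by formal asymptotics in \cite{LO,RW}, and rigorously,
through comparison arguments, in \cite{dGK}.

Mascia and Strani \cite{MS} proposed a framework that also makes sense for systems. Following the
projection method of \cite{CP,RW}, they write the solution as an approximate steady state
$U^\varepsilon(\cdot;\zeta(t))$ plus a perturbation $w$, and they drop the terms of higher order
in $w$. Their main result, \cite[Theorem 2.1]{MS}, concerns the resulting system. Let
$\Omega^\varepsilon(\xi)$ bound the residual of $U^\varepsilon(\cdot;\xi)$, let $\omega$ be the
supremum of $\Omega^\varepsilon$, and let $\lambda_1^\varepsilon(\xi)$ be the first eigenvalue of
the linearized operator. Under the hypotheses recalled in Section \ref{Sect:Main} and the
{\it coupling condition}
\begin{equation}\label{coupling}
	\Omega^\varepsilon(\xi)\leq C\,|\lambda_1^\varepsilon(\xi)|,
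\end{equation}
the theorem states that, for small $\varepsilon$, one has $w=z+R$, where $z$ is explicit and
\begin{equation}\label{MSbound}
	|R(t)|_{L^2}\leq C\,\omega\left\{\exp\left(2\int_0^t
	\lambda_1^\varepsilon(\zeta(\sigma))\,d\sigma\right)|w_0|_{L^2}^2+1\right\}
\end{equation}
up to some time $T^\varepsilon$, with $C$ independent of $\varepsilon$ and of time. For small data
$w_0$, the time $T^\varepsilon$ can be taken of order $\omega^{-1}|\ln\omega|$.

The strategy has since been adapted to the Jin--Xin system \cite{S1}, to reaction-diffusion systems
\cite{S3} and to convection-diffusion equations \cite{FLMS}. The later work closest to ours is
\cite{S2}, where Strani returns to the same quasi-linearized system with the theory of stable
families of generators. She keeps \eqref{coupling}, replaces the hypothesis on the derivatives of
the eigenfunctions by a semigroup bound, and obtains
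$|w(t)|_{L^2}\leq C\omega t+e^{-\mu^\varepsilon t}|w_0|_{L^2}$ with a small rate $\mu^\varepsilon$.
Here the error grows with $t$, so this estimate does not give \eqref{MSbound}.
\vskip.15cm

The purpose of this note is to prove the theorem of \cite{MS} in a simpler way. From that paper we
borrow the starting point: the expansion in eigenfunctions, the variation of constants formula, and
the observation that the first mode is forced only by quadratic terms. The original proof goes on
to divide $R$ by $\exp\int_0^t\lambda_1^\varepsilon$, to sum the fast modes into a singular kernel,
to use \eqref{coupling} on the weighted quadratic term, and to close with a nonlinear iteration
lemma. The weight makes the source term grow exponentially, and this is what limits
$T^\varepsilon$. We replace these steps by two remarks:\par
{\bf i.} for $k\geq2$, the $k$-th mode of $R$ is at most $C/k^2$ times the supremum of its forcing,
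and $\sum k^{-2}$ converges;\par
{\bf ii.} the first mode needs {\it no damping at all}. Its forcing is $O(\omega|w|_{L^2}^2)$; the
term $z$ is square integrable in time, and a remainder of size $\omega$ contributes only
$O(\omega^3t)$.

A standard continuity argument then gives $R=O(\omega)$ for $t=O(\omega^{-2})$. In particular, the
coupling condition is not needed for the theorem.
\vskip.15cm

Section \ref{Sect:Main} contains the setting, the theorem and its proof, followed by a corollary
on arbitrarily long times. We list there, as {\bf H0}, the uniform bounds on the eigenfunctions
that are used in the proof in \cite{MS} without appearing in the statement. Section
\ref{Sect:Example} shows that the theorem is false if {\bf H0} is simply omitted. We deal only with
the abstract result, and not with the verification of its hypotheses for \eqref{burgers}.

\section{Metastable behavior for the quasi-linearized system}\label{Sect:Main}

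Let $I=(-\ell,\ell)$ and $X=[L^2(I)]^n$, with scalar product $\langle\cdot,\cdot\rangle$ and norm
$\|\cdot\|:=|\cdot|_{L^2}$. The same brackets denote duality pairings, and they are extended
bilinearly to complex-valued functions. Consider an equation
$\partial_tu=\mathcal F^\varepsilon[u]$, with its boundary conditions, and a family of approximate
steady states $U^\varepsilon(\cdot;\xi)$, where $\xi$ ranges in an open interval $J$. From now on we
omit the superscript $\varepsilon$.

The linearized operator $\mathcal L_\xi:=d\mathcal F[U(\cdot;\xi)]$ has eigenvalues
$\lambda_k(\xi)$, $k\geq1$, with eigenfunctions $\phi_k(\cdot;\xi)$ and adjoint eigenfunctions
$\psi_k(\cdot;\xi)$. Set
\begin{equation*}
	\theta(\xi):=\langle\psi_1,\mathcal F[U]\rangle,\qquad
	H(\xi):=\mathcal F[U]-\theta\,\partial_\xi U,\qquad
	\mathcal M_\xi v:=-\theta\,\langle\partial_\xi\psi_1,v\rangle\,\partial_\xi U .
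\end{equation*}
It is understood that $\theta$ and $\lambda_k$ are continuous in $\xi$, and that $\phi_k$ and
$\psi_k$ are continuous in $x$ and of class $C^1$ from $J$ to $X$.
The {\sf quasi-linearized system} of \cite{MS} is
\begin{equation}\label{LS}
	\left\{\begin{aligned}
	\frac{d\zeta}{dt}&=\theta(\zeta)\bigl(1+\langle\partial_\xi\psi_1(\cdot;\zeta),w\rangle\bigr),
		&\qquad\zeta(0)&=\zeta_0,\\
	\partial_tw&=H(\zeta)+(\mathcal L_\zeta+\mathcal M_\zeta)w, &\qquad w(0)&=w_0,
	\end{aligned}\right.
\end{equation}
where, as in \cite{MS}, the initial position is chosen so that
\begin{equation}\label{orth}
	\langle\psi_1(\cdot;\zeta_0),w_0\rangle=0.
\end{equation}
Since $\mathcal F[U]$ may be a measure, we use the second equation only after testing it with the
$\psi_k$. Thus a {\it solution} on $[0,T_\ast)$ is a pair $\zeta\in C^1([0,T_\ast);J)$,
$w\in C([0,T_\ast);X)$ that satisfies the first equation and the initial conditions, and whose
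coefficients $w_k(t):=\langle\psi_k(\cdot;\zeta(t)),w(t)\rangle$ are locally absolutely continuous
with
\begin{equation}\label{weak}
	\frac{dw_k}{dt}=\lambda_k(\zeta)\,w_k+g_k,\qquad
	g_k:=\langle\psi_k,H+\mathcal M_\zeta w\rangle
		+\langle\partial_\xi\psi_k,w\rangle\,\frac{d\zeta}{dt}.
\end{equation}
As in \cite{MS}, the result is an estimate on a given solution, and all times below belong to its
interval of existence.

In the following hypotheses, $c$ and $K$ are positive constants independent of $\varepsilon$, $\xi$
and $k$.
\vskip.15cm

{\bf H1.} There are positive functions $\Omega$ such that
$|\langle\psi,\mathcal F[U(\cdot;\xi)]\rangle|\leq\Omega(\xi)\,|\psi|_\infty$ for every continuous
$\psi$, and $\omega:=\sup_J\Omega$ tends to zero with $\varepsilon$.
\vskip.15cm

{\bf H2.} The eigenvalues are semi-simple, the first one is simple, real and negative, and
$\mathrm{Re}\,\lambda_k\leq\min\{\lambda_1-c,\,-c\,k^2\}$ for $k\geq2$.
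\vskip.15cm

{\bf H3.} With the normalizations $\langle\psi_1,\partial_\xi U\rangle=1$ and
$\langle\psi_j,\phi_k\rangle=\delta_{jk}$, one has
\begin{equation*}
	\sum_j|\langle\partial_\xi\psi_k,\phi_j\rangle|^2\leq K^2\qquad\text{for every }k.
\end{equation*}

These are the hypotheses listed in \cite{MS}, apart from \eqref{coupling}. In addition, the proof
given there expands $w$ in the $\phi_k$ and, in the estimate of $|w-z|_{L^2}^2$, passes between
$L^2$ norms and $\ell^2$ norms of coefficients and absorbs $|\psi_k|_\infty$ and
$|\langle\psi_k,\partial_\xi U\rangle|$ into the constants. We work under the same conventions, and
we write them down.
\vskip.15cm

{\bf H0.} Every $v\in X$ is the sum of the series $\sum_k\langle\psi_k,v\rangle\phi_k$, and
\begin{gather}
	K^{-1}\|v\|\leq\Bigl(\sum_k|\langle\psi_k,v\rangle|^2\Bigr)^{1/2}\leq K\|v\|,\label{riesz}\\
	|\psi_k|_\infty\leq K,\qquad|\langle\psi_k,\partial_\xi U\rangle|\leq K.\label{unif}
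\end{gather}

Finally, set $E_k(s,t):=\exp\int_s^t\lambda_k(\zeta(\sigma))\,d\sigma$ and
\begin{equation*}
	z(t):=\sum_{k\geq2}w_k(0)\,E_k(0,t)\,\phi_k(\cdot;\zeta(t)),\qquad R:=w-z.
\end{equation*}
By {\bf H2} and \eqref{riesz}, the series converges in $X$ and
\begin{equation}\label{zdecay}
	\|z(t)\|\leq K^2e^{-ct}\|w_0\|.
\end{equation}

\begin{theorem}\label{thm:main}
Assume {\bf H0-1-2-3}. There is a constant $C_0$, depending only on $c$ and $K$, with the following
property. If $(\zeta,w)$ solves \eqref{LS}--\eqref{orth} and
\begin{equation*}
	\delta:=C_0\,\omega\,\bigl(1+\|w_0\|^2\bigr)\leq1,
\end{equation*}
then
\begin{equation}\label{mainbound}
	\|R(t)\|\leq\delta\qquad\text{for }t\leq\delta^{-2}.
\end{equation}
In particular, for any $M>0$, for $\|w_0\|\leq M$ and for $\varepsilon$ small, estimate
\eqref{MSbound} holds with $C=C_0(1+M^2)$ up to the time $T^\varepsilon=(C\omega)^{-2}$.
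\end{theorem}

Since $\omega^{-1}|\ln\omega|=o(\omega^{-2})$, this contains both assertions of
\cite[Theorem 2.1]{MS}. It does so even if the constant in \eqref{MSbound} is required to be
independent of the datum. Indeed, for $\|w_0\|\leq1$ one can take $C=2C_0$. For larger data no lower
bound on $T^\varepsilon$ is asserted in \cite{MS}, and \eqref{mainbound} gives \eqref{MSbound} with
$C=4C_0$ as long as $E_1(0,t)\geq1/2$.

The proof rests on the following bounds for the forcing terms in \eqref{weak}. In the lemma and in
the next two proofs, $C$ denotes constants that depend only on $c$ and $K$.

\begin{lemma}\label{lem:forcing}
Along any solution, $|\theta|\leq K\Omega(\zeta)\leq K\omega$ and
\begin{equation*}
	|g_1|\leq C\,|\theta|\,\|w\|^2,\qquad\quad
	|g_k|\leq C\,\omega\,\bigl(1+\|w\|^2\bigr)\quad\text{for }k\geq2.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:forcing}]
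Let $p_k:=\langle\partial_\xi\psi_k,w\rangle=\sum_j\langle\partial_\xi\psi_k,\phi_j\rangle w_j$.
By the Cauchy--Schwarz inequality, {\bf H3} and \eqref{riesz}, we have $|p_k|\leq K^2\|w\|$. Since
$d\zeta/dt=\theta(1+p_1)$ and $H+\mathcal M_\zeta w=\mathcal F[U]-\theta(1+p_1)\,\partial_\xi U$,
\begin{equation*}
	g_k=\langle\psi_k,\mathcal F[U]\rangle
		+\theta\,(1+p_1)\bigl(p_k-\langle\psi_k,\partial_\xi U\rangle\bigr).
\end{equation*}
By {\bf H1} and \eqref{unif}, $|\langle\psi_k,\mathcal F[U]\rangle|\leq K\Omega(\zeta)$ for all $k$,
and the bounds on $\theta$ and on $g_k$ follow. For $k=1$ the identity reads
$g_1=\theta+\theta(1+p_1)(p_1-1)=\theta\,p_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{weak} and \eqref{orth}, the coefficients of $R(t)$ are
\begin{equation*}
	r_k(t)=w_k(t)-w_k(0)E_k(0,t)=\int_0^tE_k(s,t)\,g_k(s)\,ds,\qquad k\geq1.
\end{equation*}
We have $0<E_1(s,t)\leq1$, and $\int_0^t|E_k(s,t)|\,ds\leq1/(ck^2)$ for $k\geq2$. Hence Lemma
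\ref{lem:forcing} gives
\begin{equation}\label{modes}
	|r_1(t)|\leq C\,\omega\int_0^t\|w\|^2\,ds,\qquad
	|r_k(t)|\leq\frac{C\,\omega}{k^2}\Bigl(1+\max_{[0,t]}\|w\|^2\Bigr)\quad(k\geq2).
\end{equation}
Since $\|\phi_k\|\leq K$ by \eqref{riesz}, the series $R=\sum_kr_k\phi_k$ converges in $X$ locally
uniformly in time. Thus $R$ is continuous, and $R(0)=0$. Summing \eqref{modes} over $k$, and using
$\|w\|^2\leq2\|z\|^2+2\|R\|^2$ and \eqref{zdecay}, we find $C_1=C_1(c,K)$ such that
\begin{equation}\label{key}
	\|R(t)\|\leq C_1\,\omega\Bigl\{1+\|w_0\|^2+(1+t)\max_{[0,t]}\|R\|^2\Bigr\}.
\end{equation}
Take $C_0:=9C_1$. If $t\leq\delta^{-2}$ and $\|R\|\leq2\delta$ on $[0,t]$, the last term in braces
is at most $4\delta^2+4\leq8$, and so $\|R(t)\|\leq\delta$. Therefore there is no first time
$t\leq\delta^{-2}$ at which $\|R\|$ reaches $2\delta$, and \eqref{mainbound} follows. The last
assertion holds because $\delta\leq C_0(1+M^2)\,\omega$, which tends to zero with $\varepsilon$.
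\end{proof}

The theorem justifies the reduced equation for the position, as in \cite{MS} but on a longer time
interval: for $t\leq\delta^{-2}$,
\begin{equation*}
	\frac{d\zeta}{dt}=\theta(\zeta)\,(1+p_1),\qquad
	|p_1|\leq K^4e^{-ct}\|w_0\|+K^2\delta.
\end{equation*}
The restriction on time can often be removed. In \cite[Corollary 2.3]{MS} this is done for small
data, under \eqref{coupling} and a sign condition on $\theta$. Less is enough.

\begin{corollary}\label{cor:global}
Assume {\bf H0-1-2-3} and let $\|w_0\|\leq M$. Suppose either that \eqref{coupling} holds or that
$J$ is bounded. Then, for $\varepsilon$ small, $\|R(t)\|\leq\delta$ on the whole interval of
existence.
\end{corollary}

\begin{proof}
In the contribution of $\|R\|^2$ to $r_1$, keep the factor $E_1|\theta|$ instead of bounding it by
$K\omega$. This gives \eqref{key}, with the same $C_1$, and with $1+t$ replaced by
$1+\Gamma(t)/(K\omega)$, where
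\begin{equation*}
	\Gamma(t):=\int_0^tE_1(s,t)\,|\theta(\zeta(s))|\,ds.
\end{equation*}
It suffices to bound $\Gamma(t)$, independently of $t$ and of small $\varepsilon$, whenever
$\|R\|\leq2\delta$ on $[0,t]$. Indeed, we then have $\Gamma(t)/(K\omega)\leq\delta^{-2}$ for small
$\varepsilon$, and the continuity argument applies at all times.

If \eqref{coupling} holds, then
\begin{equation*}
	\Gamma(t)\leq KC\int_0^t|\lambda_1(\zeta(s))|\,E_1(s,t)\,ds=KC\bigl(1-E_1(0,t)\bigr)\leq KC.
\end{equation*}
If $J$ is bounded, set $\Theta:=\int_0^t|\theta(\zeta)|\,ds\geq\Gamma(t)$. The equation for $\zeta$
gives
\begin{equation*}
	\int_0^t|\theta(\zeta)|\,(1+p_1)\,ds
	=\int_0^t\mathrm{sgn}\,\theta(\zeta)\,\frac{d\zeta}{ds}\,ds
	=\int_{\zeta_0}^{\zeta(t)}\mathrm{sgn}\,\theta(\xi)\,d\xi\leq|J|.
\end{equation*}
(To justify the substitution, replace $\mathrm{sgn}\,\theta$ by $\theta/(|\theta|+\eta)$ and let
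$\eta\to0^+$.) Since $|p_1(s)|\leq K^4Me^{-cs}+2K^2\delta$, we get
$\Theta\leq|J|+K^5M\omega/c+2K^2\delta\,\Theta$. Hence $\Theta\leq2|J|$ for small $\varepsilon$.
\end{proof}

\section{The need for uniform bounds on the eigenfunctions}\label{Sect:Example}

Eigenvalues alone do not control a non-self-adjoint evolution uniformly in $\varepsilon$. The
following example, which plays no part in the proofs above, shows that some convention such as
{\bf H0} has to be read into the statement of \cite[Theorem 2.1]{MS}.

\begin{example}\rm
Let $I=J=(-\pi/2,\pi/2)$, $n=3$ and $0<\varepsilon<1/2$, and let
$e_m(x):=\sqrt{2/\pi}\,\sin(m(x+\pi/2))$. With homogeneous Dirichlet conditions, consider
\begin{equation*}
	\mathcal F[u]:=\partial_x^2u+
	\bigl((1-\varepsilon)u_1,\;\varepsilon^{-1}u_3,\;-u_3+\varepsilon e_1\bigr),
	\qquad U(\cdot;\xi):=(\xi e_1,0,0).
\end{equation*}
Then $\mathcal F[U]=\varepsilon(-\xi e_1,0,e_1)$, so {\bf H1} holds with $\Omega$ a fixed multiple
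of $\varepsilon$. The eigenvalues are the distinct numbers $1-\varepsilon-m^2$, $-m^2$ and $-m^2-1$,
with $m\geq1$. In decreasing order they satisfy $\lambda_1=-\varepsilon$ and
$\lambda_k\leq\min\{-1,1-k^2/9\}\leq-k^2/18$ for $k\geq2$. This gives {\bf H2} and
\eqref{coupling}. The eigenfunctions do not depend on $\xi$, and $\phi_1=\psi_1=\partial_\xi U$, so
{\bf H3} holds. Normalizing $|\psi_k|_\infty=1$ for $k\geq2$, we also have \eqref{unif}.

For $\zeta_0=0$ and $w_0=0$ we have $z\equiv0$, and the solution to \eqref{LS} is $\zeta\equiv0$,
\begin{equation*}
	w(t)=R(t)=\tfrac12\bigl(0,\;(1-e^{-t})^2,\;\varepsilon(1-e^{-2t})\bigr)\,e_1 .
\end{equation*}
Thus $\|R(1)\|\geq\frac12(1-e^{-1})^2$, whereas $\omega\to0$. Estimate \eqref{MSbound} fails already
at $t=1$, because the constant in \eqref{riesz} is not uniform in $\varepsilon$.
\end{example}

\end{document}
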